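\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rd}{{\textup{d}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\bH}{{\mathbb{H}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\bx}{{\mathbf{x}}}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title{Periodic delay orbits of prescribed energy and holomorphic spheres}
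\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider autonomous Hamiltonian delay equations on a closed symplectic manifold, with delays of arbitrary size. Such an equation has no flow, but it has a conserved energy. We prove the almost existence theorem and the Weinstein conjecture for these equations in the presence of a suitable non-zero genus zero Gromov--Witten invariant, for instance on $\CP^n$. The periods obey a sharp bound which does not depend on the delays, and versions on $\R^{2n}$ follow. We also prove a converse, which is false without delay: a period bound valid for all delay equations forces the existence of holomorphic spheres, for every compatible almost complex structure. In particular, periodic delay orbits detect whether a projective manifold is uniruled.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

It is a classical fact that almost every energy level of a Hamiltonian on $\CP^n$, or of a proper Hamiltonian on $\R^{2n}$, carries a periodic orbit, and that every level of contact type does. One explanation, due to Hofer and Viterbo, is the presence of holomorphic spheres. In this article we show that both statements survive the introduction of arbitrary delays. We also show that, once delays are allowed, there is no uniform bound on the periods without holomorphic spheres.

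Let $(M,\omega)$ be a closed connected symplectic manifold. We fix delays $\tau_1,\dots,\tau_m\geq0$ and a smooth function $H:M^m\to\R$. For a path $x:\R\to M$ we write
\[
\bx(t)=\big(x(t-\tau_1),\dots,x(t-\tau_m)\big).
\]
Let $\rd_jH$ be the derivative in the $j$-th variable, and define $X^j_H$ by $\omega(\cdot,X_H^j)=\rd_jH$. Following Albers, Frauenfelder and Schlenk \cite{AFS20}, we insert $H(\bx(t))$ as the Hamiltonian term in the action functional of classical mechanics. The critical point equation is the \textit{Hamiltonian delay equation}
\begin{equation}
\label{eq:delay}
\partial_tx(t)=\sum_{j=1}^mX_H^j\big(\bx(t+\tau_j)\big)\qquad\text{for all }t\in\R.
\end{equation}
It involves both the past and the future of $x$, and it does not define a flow. The function $H(\bx(t))$ is not conserved. However, Noether's principle provides the \textit{energy}
\begin{equation}
\label{eq:energy}
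\cE(x)=H(\bx(t))+\sum_{j=1}^m\int_t^{t+\tau_j}\rd_jH(\bx(r))\,\partial_tx(r-\tau_j)\,\rd r .
\end{equation}
Along a solution, the derivative of the right-hand side is $\omega(\partial_tx,\partial_tx)=0$. The constant solutions are the critical points of the \textit{static Hamiltonian} $h(x)=H(x,\dots,x)$, and their energy is the value of $h$.

For $E\in\R$, let $T(E)$ be the infimum of all $T>0$ such that \eqref{eq:delay} has a non-constant contractible solution $\R/T\Z\to M$ of energy $E$. If there is none, then $T(E)=\infty$. The delays are fixed and the period is free.

\begin{definition}
\label{def:contact}
The energy $E$ is of \textit{contact type} if there is a vector field $Y$ with $\mathcal L_Y\omega=\omega$, defined on an open set containing all solutions of energy $E$, such that
\begin{equation}
\label{eq:contact}
\sum_{j=1}^m\rd_jH(\bx(t))\,Y\big(x(t-\tau_j)\big)+E-H(\bx(t))\neq0
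\end{equation}
for every solution $x:\R\to M$ of energy $E$ and every $t\in\R$.
\end{definition}

Without delay, \eqref{eq:contact} says that $Y$ is transverse to $H^{-1}(E)$, so this is Weinstein's definition \cite{Wei79}.

We say that a class $A\in H_2(M;\Z)$ \textit{connects} two subsets $Z_-,Z_+\subset M$ if there is a genus zero Gromov--Witten invariant
\begin{equation}
\label{eq:GW}
\langle\alpha_-,\alpha_+,\beta_1,\dots,\beta_k\rangle_A\neq0,\qquad k\geq1,
\end{equation}
with insertions in $H_*(M;\Q)$, such that $\alpha_\pm$ is represented by a cycle in $Z_\pm$. For instance, the class of a line connects any two non-empty subsets of $\CP^n$. We prove the following.

\begin{theorem}
\label{thm:existence}
Let $E_-<E_+$, and assume that $A$ connects $\{h\leq E_-\}$ and $\{h\geq E_+\}$.
\begin{enumerate}[(i)]
\item We have
\[
\int_{E_-}^{E_+}T(E)\,\rd E\leq\omega(A).
\]
In particular, for almost every $E\in(E_-,E_+)$, equation \eqref{eq:delay} has a non-constant contractible periodic solution of energy $E$.
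\item Such a solution exists for every $E\in(E_-,E_+)$ of contact type.
\end{enumerate}
\end{theorem}

There is no smallness or non-degeneracy assumption, and the hypothesis on $A$ involves only the restriction of $H$ to the diagonal. On $\CP^n$ the theorem applies to every $H$ with non-constant $h$, on the whole range of $h$. Versions of the theorems of Viterbo and Hofer--Zehnder--Struwe for delay equations in $\R^{2n}$ are deduced in Section~\ref{sec:R2n}. An application to travelling waves in lattices is given in Remark~\ref{rmk:lattice}.

Our second result is a converse. Let $J$ be an $\omega$-compatible almost complex structure, and let $Z_\pm\subset M$ be disjoint, non-empty and compact. A \textit{chain} is a finite collection of $J$-holomorphic spheres with connected union. We denote by $d_J(Z_-,Z_+)\in(0,\infty]$ the infimum of the total areas of chains meeting both sets. We call $H$, together with its delays, \textit{slow} if every periodic solution of \eqref{eq:delay} of period at most $1$, contractible or not, is constant.

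\begin{theorem}
\label{thm:converse}
If $0<a<d_J(Z_-,Z_+)$ for some compatible $J$, then there is a slow Hamiltonian with finitely many delays such that $h=0$ on $Z_-$ and $h\geq a$ on $Z_+$.
\end{theorem}

The two theorems are best compared by means of the delay version of the Hofer--Zehnder capacity,
\[
c(Z_-,Z_+)=\sup\Big\{\min_{Z_+}h-\max_{Z_-}h\ \Big|\ H\text{ is slow}\Big\},
\]
where the number and the sizes of the delays are arbitrary.

\begin{corollary}
\label{cor:capacity}
\begin{enumerate}[(i)]
\item On every closed symplectic manifold,
\[
\sup_Jd_J(Z_-,Z_+)\leq c(Z_-,Z_+)\leq\inf\{\omega(A)\mid A\text{ connects }Z_-\text{ and }Z_+\}.
\]
\item Let $M$ be a complex projective manifold with a K\"ahler form, let $B\subset M$ be the interior of a smoothly embedded closed ball of full dimension, and let $x\in B$. Then $M$ is uniruled if and only if $c(\{x\},M\setminus B)<\infty$.
\end{enumerate}
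\end{corollary}

For two points of $\CP^n$ both bounds in (i) equal the area of a line, so the constant in Theorem~\ref{thm:existence} is sharp. The lower bound is a consequence of delay. Without delay, the capacity of a Darboux ball is finite in every $M$, and the capacity of a closed surface is its area \cite{Sib93}. With delay, $c$ is infinite on every surface of positive genus.

We do not claim that the two bounds in (i) always agree. Neither do we treat state-dependent delays, or the Weinstein conjecture on arbitrary manifolds.

We now describe the proofs. Rescaling a $T$-periodic solution to period $1$ turns the delays into $\tau_j/T$. A direct approach to Theorem~\ref{thm:existence} therefore meets the non-smoothness of the shift map studied by Albers and Seifert \cite{AS22}. Moreover, the energy is not a function on $M$, so one cannot replace $H$ by a function of the energy, as one does in the classical proofs. We avoid both problems by approximating the delays by exponential memory kernels. This gives ordinary Hamiltonian systems on $M\times\R^{2N}$ with non-compact energy levels. We close these up on products of $M$ with surfaces of genus two, without creating contractible orbits on the relevant levels. A theorem of Lu then gives a period bound which is independent of $N$ and passes to the limit. This is done in Sections~\ref{sec:distributed}--\ref{sec:existence}.

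For Theorem~\ref{thm:converse} we construct a function $F$ of finitely many moments of a path, which increases along Floer's equation more slowly than the action does. Subtracting $F$ from the action then creates no critical points. We define $F$ by an optimal control problem, and a compactness argument shows that the only obstructions to a large oscillation of $F$ are holomorphic spheres. This is done in Sections~\ref{sec:cylinders} and~\ref{sec:lyapunov}, which use no Gromov--Witten theory.

\section{Related results and literature}
\label{sec:literature}

\subsection{Periodic solutions of delay equations}

Albers and Seifert \cite{AS22} used the polyfold implicit function theorem to show that a non-degenerate periodic orbit continues smoothly to small delays. Albers, Frauenfelder and Schlenk \cite{AFS19,AFS20} proved Arnold-type lower bounds for Hamiltonian delay equations on aspherical manifolds, and proposed to extend the variational methods of symplectic dynamics to such equations. In these works the period is prescribed, and for autonomous equations the solutions found may be constant. Frauenfelder's delayed Rabinowitz action functional \cite{Fra23} has a free period, but its non-locality comes from averaging over the whole loop. Other results on autonomous equations use special symmetries, following Kaplan and Yorke \cite{KY74}, or bifurcation from an equilibrium, see \cite{Lu26}.

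Conserved quantities like \eqref{eq:energy} are well known for non-local variational problems, see Bakker--Scheel \cite{BS18} and Heredia--Llosa \cite{HL21}. We are not aware of an earlier almost existence theorem or Weinstein-type theorem for this energy.

\subsection{Prescribed energy without delay}

The Weinstein conjecture in $\R^{2n}$ is due to Viterbo \cite{Vit87}, and almost existence to Hofer--Zehnder and Struwe, see \cite{Str90,HZ94}. Hofer and Viterbo \cite{HV92} showed how holomorphic spheres bound the Hofer--Zehnder capacity. Liu--Tian \cite{LT00} and Lu \cite{Lu06} extended this to general Gromov--Witten invariants. The case $m=1$ of Theorem~\ref{thm:existence} is essentially their result, and we use it as an input. Without delay, curves of any genus give such bounds \cite{Lu06}. Theorem~\ref{thm:converse} shows that with delay one needs spheres. Already without delay, ``almost every'' cannot be replaced by ``every regular'' \cite{Gin97}.

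\subsection{Methods}

Replacing an exponential kernel by an extra variable is the linear chain trick \cite{Mac78}, and making a damped equation Hamiltonian by adjoint variables goes back to Bateman \cite{Bat31}. A different reduction of delay equations to classical Floer theory appears in \cite{AFS19}. The construction of Lyapunov functions from pseudo-orbits is due to Conley \cite{Con78}, and the underlying duality to Sullivan \cite{Sul76}. Our use of a mollified value function is in the spirit of Fathi--Siconolfi \cite{FS12}. Here these ideas are applied to Floer's equation, which has no flow.

\section{Distributed delays and compactness}
\label{sec:distributed}

Both proofs pass through a larger class of equations. In this section we collect its basic properties. The proofs are elementary and are given in the appendix. We fix an embedding $M\subset\R^d$.

\begin{definition}
\label{def:general}
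A \textit{delay Hamiltonian} is a triple $(F,\phi,\mu)$. Here $F:\R^N\to\R$ and $\phi:M\to\R^N$ are smooth, and $\mu=(\mu_1,\dots,\mu_N)$ consists of signed measures on $[0,\infty)$ with $\int(1+\tau)\,\rd|\mu_i|<\infty$. For a path $x:\R\to M$ we set
\begin{equation}
\label{eq:qp}
q_i(t)=\int\phi_i(x(t-\tau))\,\rd\mu_i(\tau),\qquad p_i(t)=\int\partial_iF(q(t+\tau))\,\rd\mu_i(\tau).
\end{equation}
A \textit{solution} is a $\cC^1$-path with
\begin{equation}
\label{eq:general}
\partial_tx=\sum_ip_i\,X_{\phi_i}(x).
\end{equation}
Its \textit{energy} is
\begin{equation}
\label{eq:general-energy}
\cE(x)=F(q(t))+\sum_i\int\!\!\int_t^{t+\tau}\partial_iF(q(r))\,(\phi_i\circ x)'(r-\tau)\,\rd r\,\rd\mu_i(\tau).
\end{equation}
The \textit{static Hamiltonian} $h:M\to\R$ is the value of $F(q)$ on constant paths.
\end{definition}

We recover \eqref{eq:delay} and \eqref{eq:energy} by taking for $F$ an extension of $H$ to $(\R^d)^m$, for $\phi_i$ coordinate functions, and for $\mu_i$ Dirac measures. As before, the constant solutions are the critical points of $h$, and their energy is the value of $h$.

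\begin{lemma}
\label{lem:basic}
Solutions are smooth, and \eqref{eq:general-energy} does not depend on $t$. If $x$ is a $T$-periodic solution and $\xi$ is a $T$-periodic vector field along $x$, then
\begin{equation}
\label{eq:variation}
\int_0^T\omega(\xi,\partial_tx)\,\rd t=\int_0^T\sum_i\partial_iF(q(t))\int\rd\phi_i\big(\xi(t-\tau)\big)\,\rd\mu_i(\tau)\,\rd t.
\end{equation}
\end{lemma}

We write $\mu^\nu\to\mu$ if, for each $i$, the measures $\mu_i^\nu$ have the same total mass as $\mu_i$, converge to $\mu_i$ on compactly supported continuous functions, and satisfy
\[
\sup_\nu\int(1+\tau)\,\rd|\mu_i^\nu|<\infty,\qquad\lim_{L\to\infty}\sup_\nu\int_{\tau>L}\tau\,\rd|\mu^\nu_i|=0.
\]
Note that $(F,\phi,\mu^\nu)$ and $(F,\phi,\mu)$ then have the same static Hamiltonian.

\begin{lemma}
\label{lem:approximation}
Every $\mu$ is the limit of a sequence whose components are finite linear combinations of measures $e^{-\lambda\tau}\rd\tau$ with $\lambda>0$. The same holds with Dirac measures in place of exponentials.
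\end{lemma}

\begin{lemma}
\label{lem:compactness}
Assume that $F^\nu\to F$ in $\cC^2_{loc}$ and $\mu^\nu\to\mu$.
\begin{enumerate}[(i)]
\item Every sequence of solutions $x_\nu$ of $(F^\nu,\phi,\mu^\nu)$ has a subsequence converging in $\cC^1_{loc}$ to a solution of $(F,\phi,\mu)$. Along it the energies converge, and the functions $q$ converge locally uniformly.
\item The periods of all non-constant periodic solutions of these equations, including the limit equation, have a common positive lower bound.
\end{enumerate}
\end{lemma}

\section{A model without delay}
\label{sec:model}

To treat both parts of Theorem~\ref{thm:existence} at once, we vary the Hamiltonian instead of the energy. A \textit{decreasing family} is a smooth family $(F_s,\phi,\mu)$, $s\in[0,1]$, with $\partial_sF_s<0$ on $\R^N$. Its static Hamiltonians are denoted by $h_s$. In this section we fix such a family and assume that
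\begin{equation}
\label{eq:exponential}
\mu_i=e^{-\lambda_i\tau}\rd\tau,\qquad\lambda_i>0,\qquad i=1,\dots,N.
\end{equation}
On $M\times\R^{2N}$, with the symplectic form $\omega\oplus\sum\rd p_i\wedge\rd q_i$, consider
\[
K_s^0(x,p,q)=F_s(q)+\sum_ip_i\big(\phi_i(x)-\lambda_iq_i\big).
\]

\begin{lemma}
\label{lem:chain}
Let $(x,p,q)$ be a periodic orbit of $K_s^0$. Then $q$ and $p$ are given by \eqref{eq:qp}, and $x$ is a solution of $(F_s,\phi,\mu)$ with energy $K^0_s(x,p,q)$.
\end{lemma}

\begin{proof}
Hamilton's equations consist of \eqref{eq:general} and
\[
\partial_tq_i=\phi_i(x)-\lambda_iq_i,\qquad\partial_tp_i=\lambda_ip_i-\partial_iF_s(q).
\]
Given $x$, their only bounded solution is \eqref{eq:qp}. In the $i$-th double integral of \eqref{eq:general-energy} substitute $r=t+\sigma$ and $\tau=\sigma+\sigma'$. The integral becomes
\[
\int_0^\infty e^{-\lambda_i\sigma}\partial_iF_s(q(t+\sigma))\,\rd\sigma\cdot\int_0^\infty e^{-\lambda_i\sigma'}(\phi_i\circ x)'(t-\sigma')\,\rd\sigma'=p_i\,\partial_tq_i .
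\]
Hence $\cE(x)=K_s^0(x,p,q)$.
\end{proof}

At infinity, $K_s^0$ looks like a sum of saddles $-\lambda_ip_iq_i$. We now place each of them in a closed surface. Let $\lambda,B,L>0$ with $\lambda L^2>B$, set $g=-\lambda pq$, and consider the cross
\[
X=\{(p,q)\mid|g|\leq B,\ |p|\leq L,\ |q|\leq L\}.
\]
Glue the end $\{p=\pm L\}$ to the end $\{q=\pm L\}$ by the map $(p,q)\mapsto(p^2q/L^2,L^2/p)$, which preserves $g$ and $\rd p\wedge\rd q$. The result is a pair of pants $\Pi$, a neighborhood of the figure eight $\{g=0\}$. We have $g=-B$ on two of its boundary circles and $g=B$ on the third. Join the first two by an annulus, respecting orientations, and attach a one-holed torus to the third. This gives a closed surface $\Sigma$ of genus two. Extend the area form to $\Sigma$, and extend $g$ so that $g\leq-B$ on the annulus and $g\geq B$ on the one-holed torus. We call the interior of $X$ the \textit{chart} of $\Sigma$.

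\begin{lemma}
\label{lem:surface}
Let $D$ be a compact subset of the chart. Let $z$ be a smooth contractible loop in $\Sigma$ which solves $\partial_tz=X_g(z)$ whenever $z\notin D$. If $|g(z)|<B$ at some time, then $z$ lies in the chart.
\end{lemma}

\begin{proof}
The function $g(z)$ is locally constant while $z\notin D$, and $|g|<B$ on $D$. Thus $z$ lies in the interior of $\Pi$. No boundary circle of $\Pi$ bounds a disc in $\Sigma$, so $\pi_1(\Pi)\to\pi_1(\Sigma)$ is injective, and $z$ is contractible in $\Pi$. Hence its intersection number with each of the two gluing arcs vanishes. Since $X_g$ is transverse to these arcs, all intersections with a given arc have the same sign. So there are none.
\end{proof}

\begin{proposition}
\label{prop:model}
Let $Z_-\subset\{h_0<0\}$ and $Z_+\subset\{h_1>0\}$ be compact. There are closed symplectic surfaces $\Sigma_1,\dots,\Sigma_N$ of genus two, loops $\gamma_i^\pm$ in $\Sigma_i$ with $|\gamma_i^-\cdot\gamma_i^+|=1$, and a smooth family of functions $K_s$ on $\widehat M=M\times\Sigma_1\times\dots\times\Sigma_N$ with $\partial_sK_s<0$, such that the following holds.
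\begin{enumerate}[(a)]
\item Every contractible periodic orbit of $K_s$ in $K_s^{-1}(0)$, constant or not, projects to a solution $x$ of $(F_s,\phi,\mu)$ of energy $0$. The orbit is constant if $x$ is, and along it $\partial_sK_s=\partial_sF_s(q)$, with $q$ as in \eqref{eq:qp}.
\item There are embeddings $j_\pm:M\times\bT^N\to\widehat M$, homotopic to $\mathrm{id}\times\gamma_1^\pm\times\dots\times\gamma_N^\pm$, with
\[
K_0<0\text{ on }j_-(Z_-\times\bT^N),\qquad K_1>0\text{ on }j_+(Z_+\times\bT^N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $q$ in \eqref{eq:qp} take values in a fixed compact set. Outside a neighborhood of this set we interpolate between $F_s$ and the constant $-s$. This changes neither solutions nor energies, and it preserves $\partial_sF_s<0$. So we may assume that the functions $F_s+s$ are supported in a fixed compact set. Write $z_i=(p_i,q_i)$, $g_i=-\lambda_ip_iq_i$ and
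\[
K_s^0=\sum_ig_i-s+W_s,\qquad W_s=F_s(q)+s+\langle p,\phi(x)\rangle.
\]
Let $\lambda=\min\lambda_i$, and let $C\geq1$ bound $|\phi_i|$, $|\phi_i|/\lambda_i$, $|F_s+s|$ and $|\nabla F_s|$. Choose $\epsilon\in(0,1]$ such that $\epsilon C^2/(4\lambda)$ is smaller than $-h_0$ on $Z_-$ and smaller than $h_1$ on $Z_+$.

Let $\chi:\R^{2N}\to[0,1]$ be smooth, equal to $1$ on $[-1,1]^{2N}$ and supported in $(-2,2)^{2N}$. Since $W_s$ grows linearly and has bounded $z$-gradient, the $z$-gradient of $\chi(z/R)W_s$ is bounded by a constant $C_1$ independent of $R\geq1$. Fix
\begin{equation}
\label{eq:R}
R>\max\Big\{\frac{C_1}\lambda,\,2C,\,\frac{8C}{\epsilon\lambda}\Big\}\qquad\text{with}\qquad\frac{\epsilon\lambda R^2}8>1+C+\frac{NC^2}{\epsilon\lambda}.
\end{equation}
Construct $(\Sigma_i,g_i)$ as above, one after the other, with parameters satisfying
\begin{equation}
\label{eq:B}
B_i>16\lambda_iR^2,\qquad B_i>1+\sum_{j<i}\max_{\Sigma_j}|g_j|,\qquad\epsilon\lambda_iL_i^2>B_i .
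\end{equation}
Each chart contains $[-4R,4R]^2$. Define
\[
K_s=\sum_ig_i-s+\chi(z/R)\,W_s,
\]
where the last term is extended by zero. Then $\partial_sK_s=\chi\,\partial_sF_s-(1-\chi)<0$.

(a) Let $(x,z)$ be such an orbit, and let $D=[-2R,2R]^2$. Suppose first that $z$ never meets $D^N$. Then each $z_i$ is a contractible periodic orbit of $g_i$. The only periodic orbit of $g_i$ in the chart is the origin. By Lemma~\ref{lem:surface}, either $z_i=0$ or $|g_i(z_i)|\geq B_i$. Looking at the largest $i$ with $z_i\neq0$ and using \eqref{eq:B}, we find $|\sum g_i(z_i)|>1$. This contradicts $\sum g_i(z_i)=s$.

So $z$ meets $D^N$. By Lemma~\ref{lem:surface}, each $z_i$ lies in its chart. There
\[
|\partial_tq_i+\lambda_iq_i|\leq C_1,\qquad|\partial_tp_i-\lambda_ip_i|\leq C_1.
\]
Evaluating at the extrema of $q_i$ and $p_i$ gives $|q_i|,|p_i|\leq C_1/\lambda<R$. Hence $K_s=K_s^0$ near the orbit, for all $s$, and (a) follows from Lemma~\ref{lem:chain}.

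(b) Let $\rho:\R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. For $x\in M$ consider the curves
\[
q_i=\mp\epsilon p_i+\rho(p_i/R)\,\phi_i(x)/\lambda_i
\]
in the $i$-th chart. By \eqref{eq:B}, both ends of such a curve leave the chart through $\{g_i=\pm B_i\}$, at points which do not depend on $x$. Close it up by a fixed arc in the one-holed torus (upper sign) or the annulus (lower sign). We obtain embedded loops $\gamma^\pm_{i,x}$ depending smoothly on $x$. Let $\gamma_i^\pm$ be the loops obtained by omitting the term containing $\phi_i$. They meet only at the origin, and they do so transversally. We set
\[
j_\pm(x,\vartheta)=\big(x,\gamma^\pm_{1,x}(\vartheta_1),\dots,\gamma_{N,x}^\pm(\vartheta_N)\big).
\]
Scaling $\phi$ to zero gives the required homotopy.

Let $(x,z)\in j_-(Z_-\times\bT^N)$. Suppose that all $z_i$ lie in their charts and $|p_i|\leq R/2$. Then $\chi(z/R)=1$ and $q=q^*+\epsilon p$, where $q_i^*=\phi_i(x)/\lambda_i$. Since $F_0(q^*)=h_0(x)$, we get
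\[
K_0=F_0(q^*+\epsilon p)-\epsilon\sum_i\lambda_ip_i^2\leq h_0(x)+\epsilon\big(C|p|-\lambda|p|^2\big)<0.
\]
In the remaining case we use $K_0\leq C+\sum\kappa_i$, where $\kappa_i=2C|p_i|-\epsilon\lambda p_i^2$ if $z_i$ lies in the chart and $\kappa_i=-B_i$ otherwise. Each $\kappa_i$ is at most $C^2/(\epsilon\lambda)$, and one of them is at most $-\epsilon\lambda R^2/8$. So $K_0<0$ by \eqref{eq:R}. The same estimates with the opposite sign give $K_1>0$ on $j_+(Z_+\times\bT^N)$.
\end{proof}

\section{Lu's inequality and the proof of Theorem \ref{thm:existence}}
\label{sec:existence}

We use the following theorem on ordinary Hamiltonian systems.

\begin{theorem}[Lu {\cite[Definition 1.2 and Theorem 1.10]{Lu06}}]
\label{thm:Lu}
Let $(P,\Omega)$ be a closed connected symplectic manifold of dimension at least $4$. Let $U_\pm\subset P$ be disjoint compact submanifolds of codimension zero with connected boundaries, and assume that $A$ connects their interiors. Let $G:P\to[0,a]$ be smooth, with $G=0$ on $U_-$ and $G=a$ on $U_+$, and assume that $0$ and $a$ are isolated critical values. If $a>\Omega(A)$, then $X_G$ has a non-constant contractible periodic orbit of period at most $1$.
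\end{theorem}

Throughout, Gromov--Witten invariants are understood as in \cite{Lu06}. The invariants used for $\CP^n$ and in Corollary~\ref{cor:capacity}(ii) are counts of regular curves.

Let $(F_s,\phi,\mu)$ be a decreasing family, now with arbitrary $\mu$. We define
\[
w(s)=\inf\int_0^T\big|\partial_sF_s(q(t))\big|\,\rd t,
\]
where the infimum runs over all $T>0$ and all non-constant contractible solutions $\R/T\Z\to M$ of $(F_s,\phi,\mu)$ of energy $0$.

\begin{theorem}
\label{thm:family}
If $A$ connects $\{h_0<0\}$ and $\{h_1>0\}$, then $\int_0^1w(s)\,\rd s\leq\omega(A)$.
\end{theorem}

\begin{proof}
Let $S\subset[0,1]$ be the compact set of those $s$ for which $0$ is a critical value of $h_s$. Since $\partial_sh_s<0$, the equation $h_s(x)=0$ defines $s$ as a smooth function on $\{h_1<0<h_0\}$, whose set of critical values is $S\cap(0,1)$. By Sard's theorem, $S$ has measure zero. We call a smooth function $\rho:[0,1]\to[0,\infty)$ a \textit{test function} if $\{\rho>0\}$ is an interval $(s_0,s_1)$ with $s_0,s_1\in(0,1)\setminus S$.

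\smallskip
\textit{Step 1. Assume that the $\mu_i$ are finite combinations of exponentials. If $\rho$ is a test function with $\int\rho>\omega(A)$, then $w(s)\leq\rho(s)$ for some $s$.}

Introduce one variable for each exponential and absorb the coefficients into $F_s$. This changes neither solutions nor energies. Adding an unused variable if necessary, we may thus assume \eqref{eq:exponential} with $N\geq2$.

The classes $\alpha_\pm$ in \eqref{eq:GW} are finite sums of classes, each carried by one component of $\{h_0<0\}$ or $\{h_1>0\}$, respectively. By multilinearity we may assume that they are represented in compact connected submanifolds with boundary $Z_-\subset\{h_0<0\}$ and $Z_+\subset\{h_1>0\}$. Apply Proposition~\ref{prop:model}. The submanifolds $j_\pm(Z_\pm\times\bT^N)$ are connected and have codimension at least $2$. Hence they have regular neighborhoods $U_-\subset\{K_0<0\}$ and $U_+\subset\{K_1>0\}$ with connected boundaries.

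Write $\Sigma=\prod\Sigma_i$ and $\gamma^\pm=\prod\gamma_i^\pm$. For a product almost complex structure, the $\Sigma$-component of a genus zero stable map to $\widehat M$ is constant and unobstructed. So the moduli space in the class $(A,0)$ is the product of that of $M$ with $\Sigma$, and we have the product formula
\[
\big\langle\alpha_-\times\gamma^-,\alpha_+\times\gamma^+,\beta_1\times[\Sigma],\dots,\beta_k\times[\Sigma]\big\rangle_{(A,0)}=\pm(\gamma^-\cdot\gamma^+)\,\langle\alpha_-,\alpha_+,\beta_1,\dots,\beta_k\rangle_A\neq0.
\]
Thus $(A,0)$ connects the interiors of $U_-$ and $U_+$. Its area is $\omega(A)$, whatever the number and the areas of the surfaces.

On $\{K_1<0<K_0\}$, the equation $K_{\sigma(y)}(y)=0$ defines a smooth function $\sigma$. Set $G=\int_0^\sigma\rho$ there, $G=0$ on $\{K_0\leq0\}$, and $G=\int_0^1\rho$ on $\{K_1\geq0\}$. Then $G$ is smooth, and
\begin{equation}
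\label{eq:time-change}
X_G=\frac{\rho(s)}{|\partial_sK_s|}\,X_{K_s}\qquad\text{on }\{\sigma=s\}=K_s^{-1}(0).
\end{equation}
By Proposition~\ref{prop:model}(a) for constant orbits, the critical values of $\sigma$ lie in $S$. As $s_0,s_1\notin S$, the minimum and the maximum of $G$ are isolated critical values. Theorem~\ref{thm:Lu} gives a non-constant contractible orbit of $G$ of period at most $1$, on some level $\{\sigma=s\}$. By \eqref{eq:time-change}, it is a reparametrization of a $T$-periodic orbit of $K_s$ with $\int_0^T|\partial_sK_s|\,\rd t\leq\rho(s)$. Proposition~\ref{prop:model}(a) now gives $w(s)\leq\rho(s)$.

\smallskip
\textit{Step 2. The general case.}

Choose combinations of exponentials $\mu^\nu\to\mu$, and let $w^\nu$ be the corresponding functions. All functions $q$ take values in one compact set, on which $|\partial_sF_s|$ is bounded away from zero. By Lemma~\ref{lem:compactness}(ii), there is $w_*>0$ with $w,w^\nu\geq w_*$. Define $\bar w=w$ off $S$ and $\bar w=w_*$ on $S$. We claim that
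\begin{equation}
\label{eq:lsc}
s_\nu\to s\qquad\Longrightarrow\qquad\liminf w^\nu(s_\nu)\geq\bar w(s).
\end{equation}
This is clear if $s\in S$ or if the lower limit is infinite. Otherwise, pass to a subsequence realizing the lower limit, and choose solutions which realize $w^\nu(s_\nu)$ up to $1/\nu$. Their periods are bounded and bounded away from zero. By Lemma~\ref{lem:compactness}(i), a subsequence converges to a contractible periodic solution of $(F_s,\phi,\mu)$ of energy $0$. It is non-constant because $s\notin S$, and the integrals converge. This proves \eqref{eq:lsc}. The same argument with $\mu^\nu=\mu$ shows that $\bar w$ is lower semicontinuous. In particular, $w$ is measurable.

Suppose that $\int\bar w=\int w>\omega(A)$. A positive lower semicontinuous function is an increasing limit of positive continuous ones. Hence there is a test function $\rho<\bar w$ with $\int\rho>\omega(A)$. Step 1 gives $s_\nu$ with $w^\nu(s_\nu)\leq\rho(s_\nu)$. At a limit point $s$ of this sequence, \eqref{eq:lsc} yields $\bar w(s)\leq\rho(s)$, a contradiction.
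\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
(i) Let $E_-<E_0<E_1<E_+$, and apply Theorem~\ref{thm:family} to $F_s=F-E_0-s(E_1-E_0)$, where $F$ extends $H$. We have
\[
w(s)=(E_1-E_0)\,T\big(E_0+s(E_1-E_0)\big),
\]
and therefore $\int_{E_0}^{E_1}T(E)\,\rd E\leq\omega(A)$. Now let $E_0\to E_-$ and $E_1\to E_+$.

(ii) We may assume $E=0$. By Lemma~\ref{lem:compactness}, the set
\[
\Gamma=\{\bx(0)\mid x\text{ is a solution of energy }0\}\subset M^m
\]
is compact. Let $Y$ and its local flow $\psi_s$ act diagonally on a neighborhood of $\Gamma$. By \eqref{eq:contact}, $\Gamma$ is the disjoint union of compact sets $\Gamma_\pm$ on which $\pm(\rd H(Y)-H)>0$. Choose cut-off functions $\chi_\pm$ which equal $1$ near $\Gamma_\pm$ and are supported where this inequality holds. For small $s$ define
\[
H_s=\chi_+\,e^{s}H\circ\psi_{-s}+\chi_-\,e^{-s}H\circ\psi_s+(1-\chi_+-\chi_-)(H-s).
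\]
Then $H_0=H$, and $\partial_sH_s<0$ on $M^m$ at $s=0$, hence for all small $s$. Extend $H_s$ to $(\R^d)^m$ by a tubular neighborhood retraction, and interpolate to $-s$ further out. For every small $\epsilon>0$ we get a decreasing family, parametrized by $[0,\epsilon]$, to which Theorem~\ref{thm:family} applies. So there are $s_\nu\to0$ and non-constant contractible periodic solutions $x_\nu$ for $H_{s_\nu}$ of energy $0$.

Lemma~\ref{lem:compactness}, applied to arbitrary time shifts of the $x_\nu$, shows that $\bx_\nu(t)$ approaches $\Gamma$ uniformly in $t$. For large $\nu$, the loop $\bx_\nu$ thus lies in the interior of $\{\chi_\pm=1\}$ for one of the signs. There $\psi_{\pm s_\nu}$ pulls back the pair $(\omega,H_{s_\nu})$ to $e^{\pm s_\nu}(\omega,H)$. Multiplying $\omega$ and $H$ by the same constant preserves \eqref{eq:delay} and multiplies \eqref{eq:energy} by this constant. Hence $\psi_{\mp s_\nu}\circ x_\nu$ is the required solution.
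\end{proof}

\begin{remark}
\label{rmk:lattice}
Consider a lattice system $(x_k)_{k\in\Z^D}$, $x_k\in\CP^n$, with formal Hamiltonian $\sum_kH(x_{k+k_1},\dots,x_{k+k_m})$. For $n=1$ this is a classical spin system with an arbitrary translation-invariant interaction of finite range. Given $v\in\R^D\setminus\{0\}$, the ansatz $x_k(t)=x(t-\langle v,k\rangle)$ leads to \eqref{eq:delay} with $\tau_j=\langle v,k_j\rangle$, up to a common constant. So if $h$ is not constant, there are non-constant periodic travelling waves in every direction and with every non-zero speed.
\end{remark}

\section{Floer cylinders of a small Hamiltonian}
\label{sec:cylinders}

We turn to Theorem~\ref{thm:converse}, and fix $J$, $Z_\pm$ and $a$ as in its statement. We use the metric $\omega(\cdot,J\cdot)$, take the embedding $M\subset\R^d$ to be isometric, and extend $J$ to a matrix-valued function. The area of a $J$-holomorphic sphere $v$ is denoted by $\omega(v)$. If $v$ is not constant, this area is at least some $\hbar>0$. For standard facts on holomorphic curves and Floer cylinders we refer to \cite{MS12,Sal99}.

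\begin{lemma}
\label{lem:height}
There are $\theta_0\in(0,1)$ and a smooth function $b:M\to[0,a]$ with finitely many critical values, such that $b=0$ on $Z_-$, $b=a$ on $Z_+$, and
\begin{equation}
\label{eq:height}
\max(b\circ v)-\min(b\circ v)\leq\theta_0\,\omega(v)
\end{equation}
for every $J$-holomorphic sphere $v$.
\end{lemma}

\begin{proof}
Choose $a<a'<d_J(Z_-,Z_+)$. For $R>0$, let $b_R(x)$ be the infimum of the costs of going from $Z_-$ to $x$ in finitely many steps. Here any step may be made at $R$ times its length, and a step between two points of a non-constant sphere $v$ may be made at cost $\omega(v)$. The function $b_R$ is Lipschitz, vanishes on $Z_-$, and oscillates by at most $\omega(v)$ on $v$.

For some $R$ we have $b_R\geq a'$ on $Z_+$. Otherwise, for every $R$, the sets $Z_\pm$ would be joined by at most $a'/\hbar$ spheres of total area at most $a'$, with gaps of total length at most $a'/R$. As $R\to\infty$, Gromov compactness would give a chain of area at most $a'$ meeting both sets.

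Let $b'$ be a Morse function with $|b'-b_R|<\delta$. Let $f$ be smooth, with $f=0$ on $(-\infty,\delta]$, $f=a$ on $[a'-\delta,\infty)$, and $0<f'\leq(a+\delta)/(a'-2\delta)$ in between. Then $b=f\circ b'$ has the required properties with
\[
\theta_0=\Big(1+\frac{2\delta}\hbar\Big)\frac{a+\delta}{a'-2\delta},
\]
which is less than $1$ for small $\delta$.
\end{proof}

Note that $Z_\pm\subset\Crit b$. We fix $\theta\in(\theta_0,1)$ and consider, for small $\eta>0$, Floer's equation
\begin{equation}
\label{eq:floer}
\partial_su+J(u)\partial_tu+\eta\nabla b(u)=0.
\end{equation}
For a solution on $\R\times S^1$, where $S^1=\R/\Z$, we write
\[
I(u)=\iint|\partial_su|^2,\qquad\beta_u(s)=\int_{S^1}b(u(s,t))\,\rd t.
\]
We will use the following observation twice.

\begin{remark}
\label{rmk:clusters}
Let $m_k$ be positive measures on $\R$ of bounded mass, and let $\epsilon>0$. The set of all $s$ with $m_k([s-1,s+1])\geq\epsilon$ is covered by a bounded number of intervals of length $4$. After passing to a subsequence, it is therefore contained in $\bigcup_{j=1}^l[s_k^j-L_0,s_k^j+L_0]$, where $l\geq0$ and $L_0$ do not depend on $k$, and $s_k^{j+1}-s_k^j\to\infty$.
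\end{remark}

\begin{proposition}
\label{prop:climb}
There is $\eta_0>0$ with the following property. Let $0<\eta\leq\eta_0$, and let $u:\R\times S^1\to M$ be a solution of \eqref{eq:floer} such that $\beta_u(s)$ converges to critical values $c_\pm$ of $b$ as $s\to\pm\infty$. Then
\[
c_+-c_-\leq\theta\,I(u).
\]
\end{proposition}

\begin{proof}
For every $1$-form $\zeta$ on $M$ there is a constant $C$ with $|\int x^*\zeta|\leq C\,\mathrm{length}(x)^2$ for all loops $x$. To see this, extend $\zeta$ to $\R^d$ and subtract the constant form $\zeta_{x(0)}$. We apply this to $\zeta=\rd b\circ J$. Since $|\partial_tu|^2\leq2|\partial_su|^2+2\eta^2|\nabla b|^2$, we obtain, for $\eta\leq1/(2C)$,
\begin{equation}
\label{eq:slope}
\beta_u'(s)\leq C\int_{S^1}|\partial_tu|^2-\eta\int_{S^1}|\nabla b|^2\leq2C\int_{S^1}|\partial_su|^2 .
\end{equation}

Suppose that the proposition fails for sequences $\eta_k\to0$ and $u_k$. We may assume that $c_\pm$ do not depend on $k$, so that $\theta I(u_k)<c_+-c_-$. By the mean value inequality, there is $\epsilon>0$ such that the following holds for large $k$: if $\iint|\partial_su_k|^2<\epsilon$ on $[s-1,s+1]\times S^1$, then the length $\ell_k(s)$ of $u_k(s,\cdot)$ is less than half the injectivity radius. Apply Remark~\ref{rmk:clusters} to the measures $\big(\int_{S^1}|\partial_su_k|^2\big)\rd s$.

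After passing to a subsequence, the maps $u_k(s_k^j+\cdot,\cdot)$ converge in $\cC^\infty_{loc}$, away from finitely many points, to $J$-holomorphic maps of finite energy. These extend to spheres $v^j$, possibly constant, with
\begin{equation}
\label{eq:spheres}
\sum_j\omega(v^j)\leq\liminf I(u_k).
\end{equation}

Let $L>L_0$ be large, and let $(\sigma,\sigma')$ be a component of the complement of $\bigcup_j[s_k^j-L,s_k^j+L]$. Over this interval the loops $u_k(s,\cdot)$ bound geodesic cones, which depend continuously on $s$ and have symplectic area $O(\ell_k(s)^2)$. By \eqref{eq:floer},
\[
|\partial_su_k|^2=\omega(\partial_su_k,\partial_tu_k)-\eta_k\,\partial_s(b\circ u_k).
\]
Stokes' theorem therefore gives
\[
\int_\sigma^{\sigma'}\!\!\int_{S^1}|\partial_su_k|^2\leq C'\big(\ell_k(\sigma)^2+\ell_k(\sigma')^2\big)+\eta_ka.
\]
At an infinite endpoint, $\ell_k$ stands for the lower limit, which is at most $\eta_k\max|\nabla b|$. At a finite endpoint, $\ell_k$ converges to the length of $v^j(\pm L,\cdot)$. So the right-hand side tends to $0$ if first $k\to\infty$ and then $L\to\infty$. By \eqref{eq:slope}, these intervals contribute no increase of $\beta_{u_k}$ in the limit. Using \eqref{eq:height} and \eqref{eq:spheres}, we conclude that
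\[
c_+-c_-\leq\sum_j\big(b(v^j(+\infty))-b(v^j(-\infty))\big)\leq\theta_0\liminf I(u_k)\leq\frac{\theta_0}\theta(c_+-c_-).
\]
This is impossible, as $c_+>c_-$.
\end{proof}

\section{A Lyapunov function and the proof of Theorem \ref{thm:converse}}
\label{sec:lyapunov}

Fix $\eta\in(0,\eta_0]$ so small that $\eta X_b$ has no non-constant periodic orbit of period at most $1$. This is possible by Lemma~\ref{lem:compactness}(ii). Let $\cX$ be the set of smooth maps $\R\to M$ having a period in $[\frac12,1]$. It contains every smooth map with a period in $(0,1]$, and we regard $M$ as a subset of it. For $x\in\cX$ with period $T$ we set
\[
V(x)=-J\partial_tx-\eta\nabla b(x),\qquad e(x)=\frac1T\int_0^T|V(x)|^2\,\rd t.
\]
Then \eqref{eq:floer} reads $\partial_su=V(u)$, and $e(x)=0$ if and only if $x\in\Crit b$.

The set $\cX$ is bounded in the Hilbert space $\bH=L^2(\R,e^{-|t|}\rd t;\R^d)$, and $\|V(x)\|^2\leq Ce(x)$ on $\cX$. Choose an orthonormal basis $f_1,f_2,\dots$ of $\bH$ consisting of continuous functions with compact support. Let $\pi_N$ be the orthogonal projection onto $\bH_N=\mathrm{span}(f_1,\dots,f_N)$. On a closed ball containing $\cX$, the weak topology is compact and is induced by the metric
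\[
\varrho(x,x')=\sum_i2^{-i}\,|\langle x-x',f_i\rangle|.
\]

\begin{definition}
We allow two kinds of \textit{moves} from $y\in\bH_N$ to $y'\in\bH_N$.
\begin{itemize}
\item A \textit{jump} is always allowed, and it costs $N\|y'-y\|$.
\item A \textit{drift} along $x\in\cX$ of duration $\sigma>0$ is allowed if $y'=y+\sigma\pi_NV(x)$ and both $y$ and $y'$ are within $1/N$ of $\pi_Nx$. It costs $\theta\sigma e(x)$.
\end{itemize}
We denote by $D_N(y,y')$ the infimum of the total costs of finite sequences of moves from $y$ to $y'$.
\end{definition}

The main step is to extend Proposition~\ref{prop:climb} from Floer cylinders to sequences of moves.

\begin{proposition}
\label{prop:cost}
Let $\delta>0$. If $N$ is sufficiently large, then
\[
D_N(\pi_Nx^-,\pi_Nx^+)\geq b(x^+)-b(x^-)-\delta\qquad\text{for all }x^\pm\in\Crit b.
\]
\end{proposition}

We prepare the proof with a compactness lemma.

\begin{lemma}
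\label{lem:pseudo}
For a sequence $N\to\infty$, let $u_N:\R\to\cX$ be piecewise constant. Assume that $\int_\R e(u_N)\,\rd s$ is bounded and that
\begin{equation}
\label{eq:pseudo}
\sup_{s<s'}\Big\|\pi_N\Big(u_N(s')-u_N(s)-\int_s^{s'}V(u_N)\Big)\Big\|\longrightarrow0.
\end{equation}
Then a subsequence converges with respect to $\varrho$, locally uniformly in $s$, to a smooth solution $u:\R^2\to M$ of \eqref{eq:floer}. This solution is periodic in $t$ with a period in $[\frac12,1]$, and $\int_Ue(u)\,\rd s\leq\liminf\int_Ue(u_N)\,\rd s$ for every interval $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:pseudo} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:equicontinuity}
\varrho(u_N(s),u_N(s'))\leq C|s-s'|^{1/2}+o(1),
\end{equation}
uniformly in $s$ and $s'$. The Arzel\`a--Ascoli argument gives a subsequence converging locally uniformly to a weakly continuous map $u:\R\to\bH$.

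Since $|\partial_tx|\leq|V(x)|+\eta|\nabla b|$, the derivatives $\partial_tu_N$ are bounded in $L^2_{loc}(\R^2)$. Divide the $t$-axis into intervals of length $\ell$. On a fixed rectangle, $u_N$ differs from its $t$-averages over these intervals by $O(\ell)$ in $L^2$, uniformly in $N$. The averages converge locally uniformly in $s$. Hence $u_N\to u$ strongly in $L^2_{loc}$, and $u$ takes values in $M$ almost everywhere. It follows that $\partial_tu_N\to\partial_tu$ and $V(u_N)\to V(u)$ weakly in $L^2_{loc}$, and that $V(u)\in L^2(\R;\bH)$. Pairing \eqref{eq:pseudo} with each $f_i$ gives $u(s')-u(s)=\int_s^{s'}V(u)$. So $u$ is a $W^{1,2}_{loc}$-solution of \eqref{eq:floer}.

Such solutions are smooth, compare \cite{Ye94}. Indeed, combining \eqref{eq:floer} with the equivalent equation $\partial_tu=J\partial_su+\eta J\nabla b$, we find
\[
\Delta u-\partial_t(J(u))\,\partial_su+\partial_s(J(u))\,\partial_tu\in L^2_{loc}.
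\]
The quadratic terms form a sum of Jacobians of $W^{1,2}_{loc}$-functions, so $u$ is continuous by Wente's lemma \cite{Wen69}. Freezing coefficients in \eqref{eq:floer} then gives $u\in W^{1,p}_{loc}$ for all $p<\infty$, and elliptic bootstrapping applies.

By Fatou's lemma, $\liminf e(u_N(s))<\infty$ for almost every $s$. Fix such an $s$. Choose a subsequence which realizes the lower limit and along which the periods of $u_N(s)$ converge to some $T\in[\frac12,1]$. Along it, $u_N(s)\to u(s)$ locally uniformly and weakly in $W^{1,2}_{loc}(\R)$. Thus $u(s)$ is $T$-periodic and $e(u(s))\leq\liminf e(u_N(s))$. Another application of Fatou's lemma gives the asserted inequality.

Finally, $u$ and $u(\cdot,\cdot+T)$ are solutions of \eqref{eq:floer} which agree along a line, and hence agree to infinite order there. By unique continuation \cite{FHS95}, they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
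Suppose not. Then there are critical values $c_\pm$, a sequence $N\to\infty$, critical points $x_N^\pm$ with $b(x_N^\pm)=c_\pm$, and sequences of moves from $\pi_Nx_N^-$ to $\pi_Nx_N^+$ of total cost less than $c_+-c_--\delta\leq a$.

Define $u_N:\R\to\cX$ as follows. It equals $x_N^-$ for $s<0$. Then it runs through the elements of $\cX$ used in the drifts, staying at each for the duration of the drift. Afterwards it equals $x_N^+$. Since $V(x_N^\pm)=0$, we have
\begin{equation}
\label{eq:total}
\theta\int_\R e(u_N)\,\rd s\leq c_+-c_--\delta.
\end{equation}
The jumps have total length at most $a/N$, and during a drift the position is within $1/N$ of $\pi_Nu_N(s)$. So the supremum in \eqref{eq:pseudo} is at most $(a+2)/N$. Lemma~\ref{lem:pseudo} therefore applies to every sequence of translates of the $u_N$.

The set $\Crit b$ is the union of the finitely many compact sets $C_c=\Crit b\cap b^{-1}(c)$. Let $r>0$ be less than a third of their mutual $\varrho$-distances. There is $\epsilon>0$ such that, for all large $N$ and all $s$,
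\[
\varrho(u_N(s),\Crit b)\geq r\qquad\Longrightarrow\qquad\int_{s-1}^{s+1}e(u_N)\geq\epsilon.
\]
Otherwise Lemma~\ref{lem:pseudo} would give a limit $u$ with $e(u(0))=0$ and $u(0)\notin\Crit b$.

Apply Remark~\ref{rmk:clusters} to the measures $e(u_N)\,\rd s$. The complement of $\bigcup_j[s_N^j-L_0,s_N^j+L_0]$ consists of $l+1$ intervals. By \eqref{eq:equicontinuity}, on each of them $u_N$ stays within $r$ of a single set $C_c$. After passing to a subsequence, the corresponding critical values $c_-=c_0,c_1,\dots,c_l=c_+$ do not depend on $N$, and $u_N(s_N^j+\cdot)$ converges to a solution $u^j$ with a period $T_j\leq1$. Moreover,
\[
\sum_j\int_\R e(u^j)\,\rd s\leq\liminf\int_\R e(u_N)\,\rd s.
\]

Each $u^j$ is a Floer cylinder of finite energy. Hence, as $s\to\pm\infty$, the loops $u^j(s,\cdot)$ subconverge uniformly to $T_j$-periodic orbits of $\eta X_b$, that is, to critical points of $b$. These lie within $r$ of $C_{c_{j-1}}$ at $-\infty$ and within $r$ of $C_{c_j}$ at $+\infty$, and so they belong to these sets. The rescaled map $u^j(T_js,T_jt)$ solves \eqref{eq:floer} on $\R\times S^1$, with $T_j\eta$ in place of $\eta$. Proposition~\ref{prop:climb} gives
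\[
c_j-c_{j-1}\leq\theta\,T_j\int_\R e(u^j)\,\rd s\leq\theta\int_\R e(u^j)\,\rd s.
\]
Summing over $j$ contradicts \eqref{eq:total}.
\end{proof}

\begin{proposition}
\label{prop:lyapunov}
There are $N$ and a smooth function $F:\bH_N\to\R$ such that
\begin{enumerate}[(a)]
\item $\rd F(\pi_Nx)\,\pi_NV(x)\leq\theta e(x)$ for all $x\in\cX$,
\item $F$ is locally constant near $\pi_N(\Crit b)$,
\item $F\circ\pi_N=0$ on $Z_-$ and $F\circ\pi_N\geq(1-\eta)a$ on $Z_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$ be small, choose $N$ by Proposition~\ref{prop:cost}, and set
\[
G_0(y)=\inf_{x\in\Crit b}\big(b(x)+D_N(\pi_Nx,y)\big).
\]
No move increases $G_0$ by more than its cost. In particular, $G_0$ is $N$-Lipschitz. Moreover, $b-\delta\leq G_0\circ\pi_N\leq b$ on $\Crit b$. Let $G$ be the convolution of $G_0$ with a smooth probability density supported in $\{\|z\|\leq\delta/N\}$. Then $|G\circ\pi_N-b|\leq2\delta$ on $\Crit b$.

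Fix $x\in\cX$. If $\sigma>0$ is small, a drift along $x$ of duration $\sigma$ is allowed from every point $\pi_Nx+z$ with $\|z\|\leq\delta/N$. Hence
\[
G_0\big(\pi_Nx+z+\sigma\pi_NV(x)\big)-G_0(\pi_Nx+z)\leq\theta\sigma e(x).
\]
Averaging over $z$, dividing by $\sigma$ and letting $\sigma\to0$ shows that $G$ satisfies (a).

Let $\psi:\R\to\R$ be smooth with $\psi(0)=0$ and $0\leq\psi'\leq1$. We require $\psi'=0$ within $3\delta$ of the critical values of $b$, and $\psi'=1$ at distance more than $4\delta$ from them. Then $F=\psi\circ G$ satisfies (a) and (b). The function $F\circ\pi_N$ equals $0$ on $Z_-$ and $\psi(a)$ on $Z_+$. Since $b$ has finitely many critical values, (c) holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $x_t=x(t+\cdot)$, and choose $\tau_0$ such that $f_1,\dots,f_N$ are supported in $[-\tau_0,\tau_0]$. The expression
\begin{equation}
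\label{eq:slow}
\eta\,b(x(t-\tau_0))+F(\pi_Nx_{t-\tau_0})
\end{equation}
defines a delay Hamiltonian in the sense of Definition~\ref{def:general}. Its functions $\phi_i$ are $b$ and coordinate functions of $\R^d$. Its static Hamiltonian $h=\eta b+F\circ\pi_N$ vanishes on $Z_-$ and is at least $a$ on $Z_+$.

Let $x\in\cX$ be a solution with period $T$. We use \eqref{eq:variation} with $\xi=V(x)$. We have $\omega(\xi,\partial_tx)-\eta\,\rd b(\xi)=|V(x)|^2$, and $V$ commutes with time shifts. Therefore
\[
Te(x)=\int_0^T\rd F(\pi_Nx_t)\,\pi_NV(x_t)\,\rd t\leq\theta\,Te(x).
\]
Since $\theta<1$, it follows that $x\in\Crit b$.

It remains to pass to finitely many delays. Approximate the measures in \eqref{eq:slow} by combinations of Dirac measures, as in Lemma~\ref{lem:approximation}. This gives equations of the form \eqref{eq:delay} with the same static Hamiltonian. Suppose that infinitely many of them have a non-constant solution $x_\nu\in\cX$. By Lemma~\ref{lem:compactness}, a subsequence converges to a solution in $\cX$ for \eqref{eq:slow}, that is, to a critical point of $b$. Since the periods are bounded, the $x_\nu$ and the corresponding functions $q$ converge uniformly. By Proposition~\ref{prop:lyapunov}(b), for large $\nu$ the term $F$ does not contribute to the equation along $x_\nu$. So $\partial_tx_\nu=\eta X_b(x_\nu)$, which contradicts the choice of $\eta$.
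\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
(i) The lower bound is Theorem~\ref{thm:converse}. For the upper bound, let $H$ be slow with $E_-=\max_{Z_-}h<\min_{Z_+}h=E_+$. Then $T\geq1$, and Theorem~\ref{thm:existence} gives $E_+-E_-\leq\omega(A)$.

(ii) Let $M$ be uniruled. By the theorem of Koll\'ar and Ruan \cite[Theorem~4.2]{HLR08}, there is a non-zero genus zero invariant with a point insertion, in a class $A\neq0$. By the divisor axiom we may add two insertions of a hyperplane class. This class has degree less than $\dim M$, so it is represented in $M\setminus B$. Thus $A$ connects $\{x\}$ and $M\setminus B$, and the capacity is finite by (i).

If $M$ is not uniruled, its rational curves lie in a countable union of proper subvarieties \cite[Section~IV.1]{Kol96}. So some $x'\in B$ lies on none of them. Move $x'$ to $x$ by a Hamiltonian diffeomorphism supported in $B$, and let $J$ be the push-forward of the complex structure. Then $d_J(\{x\},M\setminus B)=\infty$, and the capacity is infinite by (i).
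\end{proof}

\begin{remark}
In the same way, a projective manifold with $c(\{x\},\{y\})<\infty$ for all $x\neq y$ is rationally connected. The converse holds whenever there is a non-zero genus zero invariant with two point insertions. For rationally connected threefolds, such an invariant is obtained in the recent preprint \cite{RC26}.
\end{remark}

\section{Generalization to \texorpdfstring{$\R^{2n}$}{R2n}}
\label{sec:R2n}

Equations \eqref{eq:delay} and \eqref{eq:energy} also make sense on $\R^{2n}$. There we consider only bounded solutions, in Definition~\ref{def:contact} as well. A solution need not stay near a level set of $h$, so we impose a condition at infinity. Let $\tau_1=0$ and
\[
H(x_1,\dots,x_m)=H_0(x_1)+W(x_1,\dots,x_m),
\]
where $H_0$ and $W$ are smooth and $H_0(x)\to\infty$ as $|x|\to\infty$.

\begin{theorem}[cf.~Theorem~\ref{thm:existence}]
\label{thm:R2n}
Assume one of the following:
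\begin{enumerate}[(a)]
\item $W$ has compact support;
\item $W$ and $\nabla W$ are bounded, and $|\nabla H_0|=o(H_0)$ at infinity.
\end{enumerate}
Then \eqref{eq:delay} has a non-constant periodic solution of energy $E$ for almost every $E>\min h$, and for every $E>\min h$ of contact type.
\end{theorem}

\begin{proof}
It suffices to treat energies below an arbitrary bound $E_1$.

(a) Choose $c>E_1$ such that $W$ is supported in $\{H_0<c\}^m$. Replace $H_0$ by $f\circ H_0$, where $f$ is non-decreasing, equal to the identity on $(-\infty,c+1]$ and constant on $[c+2,\infty)$. By means of a symplectic embedding of a large ball, we may then regard $H$ as a Hamiltonian on a suitably scaled $\CP^n$.

Let $x$ be a solution. Freezing all entries but the $j$-th in the $j$-th summand of \eqref{eq:delay}, we see that $x$ is an integral curve of a time-dependent vector field which equals $X_{H_0}$ on $\{H_0\geq c\}$. So if $x$ meets this set, then it stays there and has energy at least $c$. Thus the modified and the original equation have the same solutions of energy less than $c$, and Theorem~\ref{thm:existence} applies.

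(b) Cut off $W$ outside a large ball, keeping its $\cC^1$-norm bounded. Let $x$ be a bounded solution of the new equation with energy at most $E_1$. By \eqref{eq:delay} and \eqref{eq:energy},
\[
\sup_tH_0(x(t))\leq E_1+C+C\sup_t|\partial_tx|\leq C'+C'\sup_t|\nabla H_0(x(t))|,
\]
with constants independent of the cut-off. Since $|\nabla H_0|=o(H_0)$, this confines $x$ to a fixed compact set. If the ball is large enough, $x$ therefore solves the original equation, with the same energy. Now apply (a).
\end{proof}

\begin{remark}
For $W=0$, Theorem~\ref{thm:R2n} reduces to the theorems of Hofer--Zehnder--Struwe and Viterbo. The contact condition does not restrict the size of the delays. For instance, take $H_0=\frac12|x|^2$ and $Y=\frac12x$. Then \eqref{eq:contact} holds, for all delays, as soon as $W(y)-\frac12\langle\nabla W(y),y\rangle<E$ for all $y\in(\R^{2n})^m$.
\end{remark}

\appendix

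\section{Proofs for Section \ref{sec:distributed}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The functions $q$ and $p$ are bounded, and hence so is $\partial_tx$. If $x$ has bounded continuous derivatives up to order $k$, then so do $q$, $p$ and $\partial_tx$. Thus $x$ is smooth. The $t$-derivative of the $i$-th double integral in \eqref{eq:general-energy} is $p_i\,(\phi_i\circ x)'-\partial_iF(q)\,\partial_tq_i$. So the derivative of the whole expression is
\[
\sum_ip_i\,\rd\phi_i(\partial_tx)=\omega(\partial_tx,\partial_tx)=0.
\]
For \eqref{eq:variation}, integrate $\omega(\xi,\partial_tx)=\sum p_i\,\rd\phi_i(\xi)$ over a period, insert \eqref{eq:qp}, and replace $t$ by $t-\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approximation}]
Restrict $\mu_i$ to $[0,\nu]$ and convolve it with a smooth probability density supported in $[0,1/\nu]$. This gives a continuous density $k_\nu$ with compact support. The function $e^\tau k_\nu(\tau)$ is a continuous function of $e^{-\tau}\in[0,1]$. By the Weierstrass theorem, there is a polynomial $P_\nu$ with
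\[
\big|k_\nu(\tau)-e^{-\tau}P_\nu(e^{-\tau})\big|\leq e^{-\tau}/\nu.
\]
Finally, correct the total mass of $e^{-\tau}P_\nu(e^{-\tau})\,\rd\tau$ by a multiple of $e^{-\tau}\rd\tau$. This multiple tends to zero, and the resulting measures converge in the required sense.

For the second assertion, push $\mu_i$ forward by the map $\tau\mapsto\min\{\nu,\lfloor\nu\tau\rfloor/\nu\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compactness}]
For solutions of all equations under consideration, $q$, $p$ and $\partial_tx$ are uniformly bounded. Differentiating \eqref{eq:qp} and \eqref{eq:general} in $\R^d$ gives, with a uniform constant,
\begin{equation}
\label{eq:yorke}
\|\partial_tq\|_\infty+\|\partial_tp\|_\infty+\|\partial_t^2x\|_\infty\leq C\|\partial_tx\|_\infty.
\end{equation}

(i) By the Arzel\`a--Ascoli theorem, $x$, $\partial_tx$, $q$ and $p$ converge locally uniformly along a subsequence. In \eqref{eq:qp} and \eqref{eq:general-energy}, the functions integrated against $\mu_i^\nu$ then converge locally uniformly in $\tau$, and they are bounded by a constant times $1+\tau$. By the definition of $\mu^\nu\to\mu$, we may pass to the limit in these formulas, and hence in \eqref{eq:general}.

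(ii) This is a version of Yorke's estimate \cite{Yor69}. If $x$ has period $T$, then $\partial_tx$ has mean zero in $\R^d$. Hence $\|\partial_tx\|_\infty\leq T\|\partial_t^2x\|_\infty$. If $x$ is not constant, \eqref{eq:yorke} gives $T\geq1/C$.
\end{proof}

\end{document}
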